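# Two tree-automatic Boolean algebras that are isomorphic exactly when CH holds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finkel and Todorčević proved that ZFC does not determine the isomorphism relation for ω-tree-automatic Boolean algebras, partial orders, rings and nilpotent groups. Their proof rests on a rigidity theorem for analytic quotients under the Open Coloring Axiom. We give a short elementary proof of a sharper statement: each of their classes contains two explicit ω-tree-automatic structures that are isomorphic if and only if the Continuum Hypothesis holds.

## 1. Introduction

A structure is *ω-tree-automatic* if its elements can be coded by labelled infinite binary trees so that Muller tree automata recognize the set of codes, the relation "codes the same element", and the relations of the structure. Operations are identified with their graphs. The tuple of automata is a *presentation*.

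Throughout, $\mathcal K$ is any one of the following classes:

> Boolean algebras; partial orders; rings; commutative rings; noncommutative rings; noncommutative groups; nilpotent groups of class $n$, for a fixed $n\ge2$.

The *isomorphism problem* $\mathrm{Iso}(\mathcal K)\subseteq\mathbb N^2$ is the set of pairs of Gödel numbers of presentations of isomorphic members of $\mathcal K$. Independence statements assume that ZFC is consistent.

### Previous results

The main theorem of Finkel and Todorčević [FT10, Corollaries 6.2 and 6.6, Theorem 6.9] says, for each $\mathcal K$:

**(A)** ZFC does not determine the isomorphism relation for ω-tree-automatic members of $\mathcal K$. There are two such structures that are isomorphic under the Continuum Hypothesis (CH) and not isomorphic under the Open Coloring Axiom (OCA).

**(B)** $\mathrm{Iso}(\mathcal K)$ is neither $\Sigma^1_2$ nor $\Pi^1_2$.

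They deduce (B) from (A) by comparing two models of ZFC. That argument establishes that *no $\Sigma^1_2$ or $\Pi^1_2$ formula defines $\mathrm{Iso}(\mathcal K)$ in all models of ZFC*, and we use (B) in this sense. Neither their argument nor ours addresses definitions that may vary with the model.

Their Boolean algebras are $\mathcal P(\omega)/\mathrm{fin}$ and the quotient of $\mathcal P(\{0,1\}^*)$ by the ideal of sets with no infinite antichain. The proof uses:

- the Just–Krawczyk theorem on quotients by $F_\sigma$ ideals under CH [JK];
- Todorčević's theorem on embeddings of analytic quotients under OCA [T98];
- the consistency of OCA;
- Belegradek's isomorphism theorem for unitriangular groups [B];
- Shoenfield's absoluteness theorem.

The sequel [FT12] gives infinitely many examples, presented by automata on ordinal words. It also relies on rigidity of quotients, through the axiom AT ("almost trivial").

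Earlier, Hjorth, Khoussainov, Montalbán and Nies [HKMN] had obtained independence from ZF for ω-automatic groups and used the absoluteness argument. Kuske, Liu and Lohrey [KLL] reduced second-order arithmetic to isomorphism of ω-automatic trees of finite height. For partial orders this is stronger than (B), but it does not cover Boolean algebras, rings or groups.

### What is new

**Theorem.** *For each class $\mathcal K$ there are two explicit ω-tree-automatic presentations of members of $\mathcal K$ for which ZFC proves: the presented structures are isomorphic if and only if CH holds.*

This gives (A), and it gives (B) for all levels $\Sigma^1_k$ and $\Pi^1_k$ (Section 6).

The proof uses none of the five ingredients listed above. The only substantial result quoted in the proof of the Theorem is Rabin's translation of monadic formulas into automata. To deduce independence and (B) we need only the classical forcing facts about CH.

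The simplification comes from choosing different structures, which can be told apart by a counting argument. We do not reprove the OCA result about the particular pair in [FT10], since it is no longer needed.

Several of the ideas are classical. Van Douwen and van Mill [vDvM] gave Boolean algebras, not presented by automata, whose isomorphism is equivalent to CH. Section 2 adapts a standard property of unbounded families of increasing functions (see [vD]) and the coherent injections used to build an Aronszajn tree (see [K, Chapter II]). Coding sets of branches by sets of nodes goes back to Rabin [R]. The use of matrix rings and unitriangular groups follows [FT10], and recovering a ring from commutators goes back to Mal'cev [M].

## 2. Two ideals

Write $a\subseteq^*b$ if $a\setminus b$ is finite. The *columns* of $\omega\times\omega$ are the sets $\{n\}\times\omega$. Put

$$
\begin{aligned}
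C&=\{a\subseteq 2^\omega : a\text{ is finite or countably infinite}\},\\
D&=\{a\subseteq\omega\times\omega : a\text{ meets every column in a finite set}\}.
\end{aligned}
$$

Both ideals have cardinality $2^{\aleph_0}$. In both, every member is disjoint from some infinite member.

For $I\in\{C,D\}$, let $I/\mathrm{fin}$ be the set of classes $[a]$ of members of $I$ modulo finite differences, ordered by $\subseteq^*$. It has least element $0=[\emptyset]$ and meets $[a]\wedge[b]=[a\cap b]$.

**Proposition 1.** *The partial orders $C/\mathrm{fin}$ and $D/\mathrm{fin}$ are isomorphic if and only if CH holds.*

**Proof that an isomorphism implies CH.** Call a subset of $I/\mathrm{fin}$ *unbounded* if it has no upper bound. Call it *predense* if every nonzero element has nonzero meet with one of its members. Isomorphisms preserve both notions.

For $a\in D$ let

$$\hat a=\{(n,k):\text{ there is }(m,l)\in a\text{ with }m\le n\text{ and }k\le l\}.$$

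Then $\hat a\in D$, because $a$ has only finitely many points in columns $0,\dots,n$.

*Claim. If $A\subseteq D$ and $\{[a]:a\in A\}$ is unbounded, then $\{[\hat a]:a\in A\}$ is predense.*

Suppose instead that some infinite $b\in D$ has finite intersection with $\hat a$ for every $a\in A$. Since $b$ meets infinitely many columns, we can choose for each $m$ a point $(n_m,k_m)\in b$ with $n_m\ge m$. Let $d=\{(m,l):l<k_m\}\in D$.

If $a\in A$ and $(m,l)\in a\setminus d$, then $(n_m,k_m)$ belongs to the finite set $\hat a\cap b$. As $n_m\ge m$, this happens for only finitely many $m$. So $a\setminus d$ meets only finitely many columns, and is therefore finite. Thus $[d]$ is an upper bound, a contradiction. This proves the Claim.

Now take $\aleph_1$ pairwise disjoint countably infinite subsets of $2^\omega$. Their classes are unbounded in $C/\mathrm{fin}$, since a countable set meets only countably many of them. If $C/\mathrm{fin}\cong D/\mathrm{fin}$, the Claim therefore gives a predense subset $\{[c_\alpha]:\alpha<\omega_1\}$ of $C/\mathrm{fin}$. No countably infinite set is disjoint from all the $c_\alpha$, so $\bigcup_\alpha c_\alpha$ is cofinite in $2^\omega$. Hence $2^{\aleph_0}=\aleph_1$.

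**Proof that CH gives an isomorphism.** A *matching* is a bijection from a member of $C$ onto a member of $D$, regarded as a set of pairs. Two distinct pairs *clash* if they have the same first coordinate or the same second coordinate.

If $p\subseteq^*q$ are matchings, there are only finitely many clashes between a pair of $p$ and a pair of $q$. Indeed, the pair from $p$ must lie in the finite set $p\setminus q$, and it clashes with at most two pairs of $q$.

By CH, write $C=\{a_\alpha:\alpha<\omega_1\}$ and $D=\{b_\alpha:\alpha<\omega_1\}$. We construct matchings $p_\alpha$, for $\alpha<\omega_1$, such that

$$a_\alpha\subseteq\operatorname{dom}p_\alpha,\qquad b_\alpha\subseteq\operatorname{ran}p_\alpha,\qquad p_\beta\subseteq^*p_\alpha\quad\text{for }\beta<\alpha .$$

At stage $\alpha$, list the earlier matchings as $q_0,q_1,\dots$, allowing repetitions. If $\alpha=0$, let all $q_n$ be empty. Any two of them are comparable under $\subseteq^*$. Delete from $q_n$:

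- every pair that clashes with a pair of $q_0\cup\dots\cup q_{n-1}$;
- every pair whose second coordinate lies in one of the columns $0,\dots,n-1$.

Each $q_n$ loses only finitely many pairs. Let $r$ be the union of what remains. It is countable and has no clashes. Its range is in $D$, because only $q_0,\dots,q_m$ contribute to column $m$. So $r$ is a matching, and $q_n\subseteq^*r$ for all $n$.

Choose an infinite $a\in C$ that is disjoint from $\operatorname{dom}r$ and contains $a_\alpha\setminus\operatorname{dom}r$. Choose an infinite $b\in D$ that is disjoint from $\operatorname{ran}r$ and contains $b_\alpha\setminus\operatorname{ran}r$. Let $p_\alpha$ be the union of $r$ with any bijection $a\to b$. This completes the construction.

Define $\Phi([a])=[\,p_\alpha[a]\,]$, using any $\alpha$ with $a\subseteq^*\operatorname{dom}p_\alpha$. Any two such matchings agree at all but finitely many points of $a$, so $\Phi$ is well defined. Any two members of $C$ are contained in the domain of a single injection $p_\alpha$, so $\Phi$ preserves and reflects the order. It is onto because $b_\alpha\subseteq\operatorname{ran}p_\alpha$. ∎

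## 3. The Boolean algebras

We turn $I/\mathrm{fin}$ into a Boolean algebra by adding complements. We also add atoms, which serve to make $I/\mathrm{fin}$ recognizable inside the result.

Let $I\in\{C,D\}$, let $X=\bigcup I$, and let $N$ be a countably infinite set disjoint from $X$. Consider the field of subsets of $X\cup N$ consisting of the sets $a\cup F$, with $a\in I$ and $F\subseteq N$ finite, together with their complements. Let $B_I$ be its quotient by the ideal of finite subsets **of $X$**.

Each element of $B_I$ has exactly one expression as $(u,F)$ or $\neg(u,F)$, where $u\in I/\mathrm{fin}$ and $F\subseteq N$ is finite. The order is given by

$$
\begin{aligned}
(u,F)\le(v,G)&\iff \neg(v,G)\le\neg(u,F)\iff u\le v\text{ and }F\subseteq G,\\
(u,F)\le\neg(v,G)&\iff u\wedge v=0\text{ and }F\cap G=\emptyset,
\end{aligned}
\tag{1}
$$

and $\neg(u,F)\le(v,G)$ never holds.

**Lemma 2.** *$B_C\cong B_D$ if and only if CH holds.*

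**Proof.** By (1), the partial order $I/\mathrm{fin}$ determines $B_I$ up to isomorphism.

Conversely, each $(0,\{t\})$ with $t\in N$ is an atom, and every element not of the form $(u,\emptyset)$ lies above one of these. No element $(u,\emptyset)$ lies above an atom, because every infinite set splits into two infinite sets. So the elements of $B_I$ that lie above no atom form a copy of $I/\mathrm{fin}$.

Hence $B_C\cong B_D$ if and only if $C/\mathrm{fin}\cong D/\mathrm{fin}$. Apply Proposition 1. ∎

## 4. The presentations

Let $T=\{0,1\}^*$. *Definable* will mean definable in monadic second-order logic over $T$ with its two successor functions.

**Rabin's theorem [R].** *From a formula defining a relation between subsets of $T$, one can construct a Muller tree automaton that recognizes the relation. Here a $k$-tuple of subsets is read as a $\{0,1\}^k$-labelled tree.*

The prefix order is definable, and so is being a *branch*, that is, a maximal chain. We identify $2^\omega$ with the set of branches. Finiteness of a set of nodes is definable: by König's lemma, a set is finite exactly when its closure under prefixes contains no branch.

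**Lemma 3.** *$B_C$ and $B_D$ are ω-tree-automatic.*

**Proof.** We first code the members of each ideal by sets $U\subseteq T$, writing $a(U)$ for the member coded by $U$. We need the following conditions to be definable:

$$U\text{ is a code};\qquad a(U)\setminus a(V)\text{ is finite};\qquad a(U)\cap a(V)\text{ is finite}.\tag{2}$$

*The ideal $D$.* Identify $(n,k)$ with the node $0^n1^{k+1}$. Then $D$ consists of the subsets of the definable set $0^*1^+$ that meet every branch in a finite set. Let each such set be its own code. The conditions (2) are then definable.

*The ideal $C$.* A code is a set $U\subseteq T$ that contains no two siblings. Put

$$a(U)=\{x: x\text{ is a branch and }x\setminus U\text{ is finite}\}.$$

Every node has at most one child in $U$. So a branch $x\in a(U)$ is determined by any of its nodes beyond which it stays in $U$. Hence $a(U)$ is countable.

Conversely, let $x_0,x_1,\dots$ be a finite or infinite list of distinct branches. Choose a node $s_n\in x_n\setminus(x_0\cup\dots\cup x_{n-1})$, and let $R_n$ be the ray formed by $s_n$ and all later nodes of $x_n$. These rays are pairwise disjoint. Put $U=\bigcup_n(R_n\setminus\{s_n\})$.

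Every node of $U$ lies in the same ray as its parent. Therefore $U$ contains no two siblings, and a branch that eventually stays in $U$ eventually stays in a single ray. So $a(U)=\{x_0,x_1,\dots\}$, and every member of $C$ has a code.

The relation $x\in a(U)$ is definable. A set $Y$ of branches is finite if and only if there is a finite $F\subseteq T$ such that distinct members of $Y$ have distinct intersections with $F$. So the conditions (2) are definable.

*The algebras.* Take $N$ to be a copy of $T$. Code $([a(U)],F)$ by the triple $(U,F,\emptyset)$, and its complement by $(U,F,T)$. By (1) and (2), the set of codes and the order are definable. Equality and the Boolean operations are first-order definable from the order. Rabin's theorem now supplies the automata. ∎

## 5. The other classes

Lemmas 2 and 3 prove the Theorem for Boolean algebras. For each remaining class, we construct from a nontrivial Boolean algebra $B$ a member of the class from which $B$ can be recovered up to isomorphism.

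**Partial orders.** Take $(B,\le)$.

**Rings and commutative rings.** Take the Boolean ring $R$ of $B$, with symmetric difference as addition and meet as multiplication. The order is recovered by $x\le y\iff xy=x$.

**Noncommutative rings.** Take the matrix ring $M_2(R)$. Its centre consists of the scalar matrices and is isomorphic to $R$.

**Noncommutative groups.** Take the Heisenberg group $H=R^3$, with

$$(x,y,z)(x',y',z')=(x+x',\ y+y',\ z+z'+xy').$$

The elements $(0,0,z)$ are central, and the commutator of the two displayed factors is $(0,0,xy'-x'y)$. So $H$ is nilpotent of class exactly $2$. For $g=(x,y,z)$ we get

$$\{[g,h]:h\in H\}=\{(0,0,w):w\in xR+yR\}=\{(0,0,w):w\le x\vee y\}.$$

As $g$ varies, these sets, ordered by inclusion, form a copy of $(B,\le)$. So $H$ determines $B$.

**Nilpotent groups of class $n\ge2$.** Let $P_n$ be the group of upper unitriangular $(n+1)\times(n+1)$ matrices over $\mathbb F_3$. It is a finite $3$-group of class $n$, so $H\times P_n$ has class $n$. In $H$ we have $(x,y,z)^2=(0,0,xy)$, and hence $g^4=1$ for all $g\in H$. The solutions of $g^4=1$ in $H\times P_n$ are therefore exactly the elements of $H\times\{1\}$. So $H\times P_n$ determines $H$, and hence $B$.

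In each construction, an element is a tuple of fixed length from $B$, possibly together with an element of a fixed finite group. The operations are given by Boolean terms and a finite multiplication table. Code the finite group by tuples with entries in $\{\emptyset,T\}$. A definable coding of $B$ then gives a definable coding of the new structure, and Rabin's theorem gives a presentation.

Applied to $B_C$ and $B_D$, each construction thus yields two ω-tree-automatic structures that are isomorphic if and only if $B_C\cong B_D$. By Lemma 2, this is equivalent to CH. The Theorem is proved. ∎

## 6. The Finkel–Todorčević theorem

**Corollary.** *For every class $\mathcal K$, statement (A) holds. Moreover, no formula of second-order arithmetic defines $\mathrm{Iso}(\mathcal K)$ in all models of ZFC. In particular, (B) holds.*

**Proof.** Let $e$ be the pair of Gödel numbers given by the Theorem, so that

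$$\mathrm{ZFC}\vdash\quad e\in\mathrm{Iso}(\mathcal K)\leftrightarrow\mathrm{CH}.$$

By the theorems of Gödel and Cohen, CH is independent of ZFC. Hence so is "$e\in\mathrm{Iso}(\mathcal K)$". The two structures are isomorphic under CH, and non-isomorphic under every axiom that refutes CH. OCA is such an axiom [T89]. This proves (A).

Suppose that a formula $\varphi$ of second-order arithmetic defined $\mathrm{Iso}(\mathcal K)$ in all models of ZFC. Then ZFC would prove $\varphi(e)\leftrightarrow\mathrm{CH}$. Start with a countable model of $\mathrm{ZFC}+\neg\mathrm{CH}$, and force with the countable partial functions from $\omega_1$ to $2^\omega$. This forcing is countably closed, so it adds no reals [K, Chapter VII] and does not change the truth value of $\varphi(e)$. But it adds a surjection from $\omega_1$ onto $2^\omega$, so it makes CH true. This is a contradiction. ∎
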